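# An elementary proof of Baird's formula for real Higgs moduli spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baird expressed the mod 2 Betti numbers of the real locus of the moduli space of stable Higgs bundles as a specialization of Schiffmann's polynomial. We give a simpler proof. A finite recursion, based on counting in two ways the bundles equipped with a map to $\mathcal O$, replaces the motivic formula of Fedorov–Soibelman–Soibelman and Mellit. A single cell decomposition of the curve replaces the component-by-component study of its real symmetric powers.

## 1. Introduction

Curves are smooth, projective and geometrically connected, of a fixed genus $g\ge 0$. Fix coprime integers $r\geq 1$ and $d$, and put $\delta=(g-1)r^2+1$. For a curve $\Sigma$, let $\Sigma^{(n)}$ be its $n$-th symmetric power. Let $M$ be the moduli space of stable Higgs bundles $(E,\theta\colon E\to E\otimes K)$ of rank $r$ and degree $d$. Let $Y\subset M$ be the fixed locus of the $\mathbb G_m$-action that scales $\theta$.

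For a locally compact space $X$, put
$$P(X)=\sum_i \dim H^i_c(X;\mathbb F_2)\,u^i,\qquad u=-t .$$
Let $A=A_{g,r,d}(q,\alpha_1,\dots,\alpha_g)$ be Schiffmann's polynomial, recalled in §2.

**Theorem** (Baird [B2, Theorem 1.1]). *Let $\Sigma$ be a curve over $\mathbb R$ whose real locus consists of $b+1\ge1$ circles. Then*
$$P(M(\mathbb R))=(-t)^{\delta}\,A\big(-t,\ \underbrace{-t^{1/2},\dots,-t^{1/2}}_{g-b},\ \underbrace{-1,\dots,-1}_{b}\big).$$

### Previous work

Rank two was treated in [B1]. The only proof I know in arbitrary rank is that of [B2]. Besides the virtual Poincaré polynomial and the Białynicki-Birula decomposition, it imports three results.

1. The explicit class of $M$ in the dimensional completion of the Grothendieck ring, due to Fedorov–Soibelman–Soibelman [FSS] and identified with $A$ by Mellit [M, §6]. This rests on motivic Hall algebras and a motivic version of Harder's residue theorem for Eisenstein series.
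2. The cohomology of each component of $\Sigma^{(n)}(\mathbb R)$, computed in [B1]. The answers are summed using Macdonald's formula, with separate cases for dividing and non-dividing curves.
3. Duistermaat's theorem on real loci of Hamiltonian actions [D].

### What is new

We use none of these three results. The point is that no formula for the class of $M$ is needed. It is enough to know that *some* formula in the symmetric powers holds over all fields, because finite fields then force it to be Schiffmann's. We prove the following statements directly.

Put $\Lambda=\mathbb Z[q^{\pm1},(q^n-1)^{-1}:n\geq1]$ and $\operatorname{Mot}(k)=K_0(\mathrm{Var}_k)\otimes_{\mathbb Z[q]}\Lambda$, where $q$ acts as $[\mathbb A^1]$.

**Proposition A.** *There is a polynomial $U\in\Lambda[x_1,x_2,\dots]$, depending only on $g,r,d$, such that*
$$[Y]=U\big([\Sigma^{(1)}],[\Sigma^{(2)}],\dots\big)\quad\text{in }\operatorname{Mot}(k)$$
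*for every field $k$ and every curve $\Sigma/k$ that has a line bundle of degree one.*

**Proposition B.** *For $\Sigma$ as in the Theorem,*
$$\sum_{n\ge0}P(\Sigma^{(n)}(\mathbb R))\,z^n=\frac{(1+uz^2)^{g-b}(1+z)^b(1+uz)^b}{(1-z)(1-uz)} .$$

**Proposition C.** *For $\Sigma$ as in the Theorem, $P(M(\mathbb R))=u^\delta P(Y(\mathbb R))$.*

The main simplification is the proof of Proposition A. It uses only Riemann–Roch, Serre duality and Harder–Narasimhan (HN) filtrations, and every sum in it is finite. It needs no completion, no plethystic operations, and no formula for the class of the stack of all bundles. In the completed ring, a recursion for $[Y]$ was already known from wall-crossing for chains [GHS, GH].

The statements B and C appear in [B2]. The proof of B below is new. The proof of C is Duistermaat's idea of iterating involutions, which here takes a few lines and needs no symplectic geometry.

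## 2. Quoted results and deduction of the Theorem

Besides textbook material and the formalism of classes of stacks (§4.1), we quote four facts.

**(Q1) The polynomial $A$.** Let $R$ be the ring of Laurent polynomials over $\mathbb Q$ in $q,\alpha_1,\dots,\alpha_g$ that are invariant under permutations of the $\alpha_i$ and under each substitution $\alpha_i\mapsto q/\alpha_i$. An element of $R$ can be evaluated at a curve over $\mathbb F_q$, by taking $\alpha_i,q/\alpha_i$ to be its Frobenius eigenvalues. Then $A$ is the unique element of $R$ such that $|M(\mathbb F_q)|=q^\delta A$ for all curves over all finite fields ([S, §1], with [MS, Theorem 1.1] for small characteristic). In particular, an element of $R$ vanishing at all such curves is zero. We use no explicit formula for $A$.

**(Q2) The virtual Poincaré polynomial** [MP]. There is a ring homomorphism $\beta\colon K_0(\mathrm{Var}_{\mathbb R})\to\mathbb Z[u]$ with $\beta(V)=P(V(\mathbb R))$ for smooth projective $V$. Since $\beta(\mathbb A^1)=u$, it extends to $\operatorname{Mot}(\mathbb R)\to\mathbb Q(u)$.

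**(Q3) The Białynicki-Birula decomposition** ([GHS, Proposition 2.1], [HPL, §2.2 and Appendix]). The variety $M$ is smooth, and $Y$ is smooth and projective. There is a finite filtration of $M$ by closed subvarieties whose successive differences are Zariski-locally trivial $\mathbb A^\delta$-bundles, one over each component of $Y$.

**(Q4) The real Jacobian** [GrH]. For $\Sigma$ as in the Theorem, $\operatorname{Pic}^0(\Sigma)(\mathbb R)\cong(S^1)^g\times(\mathbb Z/2)^b$.

**Proof of the Theorem from A, B and C.** Define $\zeta_n\in R$ by
$$\sum_{n\ge0}\zeta_nz^n=\frac{\prod_{i=1}^g(1-\alpha_iz)(1-q\alpha_i^{-1}z)}{(1-z)(1-qz)} .\tag{1}$$
A curve over $\mathbb F_q$ has a line bundle of degree one, by F. K. Schmidt's theorem. At such a curve, $\zeta_n$ takes the value $|\Sigma^{(n)}(\mathbb F_q)|$. By (Q1) and (Q3), $A$ takes the value $|Y(\mathbb F_q)|$. Counting points in Proposition A shows that $A$ and $U(\zeta_1,\zeta_2,\dots)$ agree at every curve over a finite field. After clearing denominators, (Q1) gives
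$$A=U(\zeta_1,\zeta_2,\dots).$$

Now substitute $q=u$ and the values of the $\alpha_i$ in the Theorem. The right side of (1) becomes the right side of Proposition B, so $\zeta_n$ becomes $\beta(\Sigma^{(n)})$. By Proposition A over $\mathbb R$, the polynomial $A$ therefore becomes $\beta(Y)=P(Y(\mathbb R))$. Multiply by $u^\delta$ and apply Proposition C. ∎

## 3. The real topology

Inequalities between polynomials or series are meant coefficientwise. The polynomial $P$ is multiplicative on products, and $P(X)\le P(X')+P(X\setminus X')$ for $X'\subset X$ closed. Also $P(\mathbb R)=u$ and $P([0,\infty))=0$. In both proofs below, a decomposition gives an upper bound, which we then show is attained.

### Proof of Proposition C

By (Q3), $P(M(\mathbb R))\le u^\delta P(Y(\mathbb R))$. It suffices to prove the reverse inequality at $u=1$.

Let $\xi_n=e^{2\pi i/2^n}\in\mathbb C^\times$, and let $X_n$ be the set of points of $M(\mathbb R)$ fixed by $\xi_n$. For $x\in X_n$ we have $\overline{\xi_{n+1}x}=\xi_{n+1}^{-1}x=\xi_{n+1}x$. Thus $\xi_{n+1}$ acts on $X_n$ as an involution, with fixed set $X_{n+1}$.

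We have $X_0=M(\mathbb R)$. The fixed subvarieties of the $\xi_n$ in $M_{\mathbb C}$ decrease, so they stabilize. Since the $\xi_n$ are Zariski dense in $\mathbb G_m$, we get $X_n=Y(\mathbb R)$ for large $n$.

Smith's inequality [Br, Chapter III] says that passing to the fixed set of an involution on a manifold does not increase the total mod 2 Betti number. With Poincaré duality, it gives
$$\dim H^*(Y(\mathbb R);\mathbb F_2)\le\dim H^*(M(\mathbb R);\mathbb F_2)=\dim H_c^*(M(\mathbb R);\mathbb F_2).\qquad∎$$

### Proof of Proposition B

We work cell by cell, as is classical for ordinary symmetric products [Mi]. Let $X=\Sigma(\mathbb C)$, with complex conjugation $\sigma$. For an invariant locally closed $T\subset X$, let $D_n(T)$ be the space of invariant effective divisors of degree $n$ supported in $T$. Thus $D_n(X)=\Sigma^{(n)}(\mathbb R)$. Put $Z(T)=\sum_nP(D_n(T))z^n$.

Let $T'\subset T$ be closed and invariant. The divisors having at least $m$ points in $T'$, counted with multiplicity, form a closed subset of $D_n(T)$. Those having exactly $m$ form $D_m(T')\times D_{n-m}(T\setminus T')$. Hence
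$$Z(T)\le Z(T')\,Z(T\setminus T').\tag{2}$$

The quotient $X/\sigma$ is a compact connected surface with $b+1$ boundary circles and Euler characteristic $1-g$. By the classification of surfaces, it is obtained from a polygon with boundary word
$$c_0\;v\;a_1c_1a_1^{-1}\cdots a_bc_ba_b^{-1}.$$
Here the $c_i$ are the boundary circles, $a_i$ joins the base vertex $p\in c_0$ to $c_i$, and $v$ is a product of commutators or of squares of loops at $p$. The Euler characteristic shows that there are $g-b$ such loops.

Taking preimages cuts $X\setminus p$ into the following pieces. Each is closed in what remains after removing the earlier ones.

| Preimage of | Number | Space and involution | $Z$ |
|---|---|---|---|
| the closed edge $a_i$ minus $p$ | $b$ | $\mathbb R$, with $x\mapsto -x$ | $1+z$ |
| the open edge $c_i$, $i\ge1$ | $b$ | $\mathbb R$, with trivial action | $1+uz$ |
| an open edge of $v$ | $g-b$ | two copies of $\mathbb R$, exchanged | $1+uz^2$ |
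| the open face and the open edge $c_0$ | $1$ | $\mathbb C$, with conjugation | $1/(1-uz)$ |

To check the last column, list the points of a divisor on $\mathbb R$ in increasing order. In the first row this gives $D_n\cong[0,\infty)^{\lfloor n/2\rfloor}$. In the second it gives $D_n\cong\mathbb R\times[0,\infty)^{n-1}$ for $n\geq1$. The third row is the second with degrees of divisors doubled. In the fourth, $D_n\cong\mathbb R^n$ is the space of monic real polynomials of degree $n$. By (2),
$$Z(X\setminus p)\le \frac{(1+uz^2)^{g-b}(1+z)^b(1+uz)^b}{1-uz}=:\sum_{n\ge0} w_nz^n .$$

Put $P_n=P(D_n(X))$ and $P_{-1}=0$. Adding $p$ embeds $D_{n-1}(X)$ as a closed subset of $D_n(X)$, with complement $D_n(X\setminus p)$. Therefore
$$\varepsilon_n:=P_{n-1}+w_n-P_n\ge0,\qquad \varepsilon_0+\dots+\varepsilon_n=w_0+\dots+w_n-P_n .$$

For large $n$, the variety $\Sigma^{(n)}$ is a Zariski-locally trivial $\mathbb P^{n-g}$-bundle over $\operatorname{Pic}^0(\Sigma)$, because $\Sigma$ has a real point. By (Q2) and (Q4),
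$$P_n=2^b(1+u)^g(1+u+\dots+u^{n-g}).$$
So $P_n$ and $w_0+\dots+w_n$ have the same limit $2^b(1+u)^g/(1-u)$ in $\mathbb Z[[u]]$. The nonnegative $\varepsilon_n$ thus sum to zero, and all of them vanish. Hence $P_n=w_0+\dots+w_n$ for every $n$, which is the assertion. ∎

## 4. Proof of Proposition A

Call a class attached to $\Sigma$ *universal* if it is given by a polynomial over $\Lambda$ in the $[\Sigma^{(n)}]$ that depends only on $g$ and the discrete data, and not on $k$ or $\Sigma$. We prove universality first for flags of bundles, then for graded Higgs bundles satisfying a slope bound, and finally for semistable ones.

For a vector bundle $V$, write $V\le c$ if all its HN slopes are at most $c$. This condition passes to subsheaves and extensions. Bundles $V\le c$ of given rank and degree form a stack of finite type. The zero bundle satisfies every slope condition. HN filtrations, of bundles or of Higgs bundles, commute with field extension.

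### 4.1. Two standard counting rules

A stack of finite type over $k$ with affine stabilizers has a class in $\operatorname{Mot}(k)$, as does any constructible subset of it. One stratifies it by quotients $V/\mathrm{GL}_n$ and adds the classes $[V]/[\mathrm{GL}_n]$; see [E, §1]. For example, $[B\mathbb G_a]=q^{-1}$ and $[B\mathbb G_m]=(q-1)^{-1}$.

**Fibres.** Suppose that the reduced fibre of $\mathcal X\to\mathcal Y$ over every field-valued point is $\mathbb A^m\times B\mathbb G_a^{m'}$, with $m-m'=e$ constant. Then $[\mathcal X]=q^e[\mathcal Y]$. Indeed, stratifying and pulling back along $V\to V/\mathrm{GL}_n$ reduces to the case where $\mathcal Y$ is a variety. There the description of a generic fibre spreads out to an open set, and Noetherian induction applies.

In particular, a representable morphism that is an equivalence on points over every field preserves classes. So we may count objects together with any canonical filtration.

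**Extensions.** For the objects below, extensions $0\to G'\to G\to G''\to0$ are governed by a complex of vector bundles $C=[C^0\to C^1]$. Local splittings identify extensions with Čech 1-cocycles of $C$, and isomorphisms with 0-cochains (see [GK] and [GHS, §3.1]). The stack of extensions of $G''$ by $G'$ is therefore $\mathbb H^1(C)\times B\mathbb H^0(C)$.

When $\mathbb H^2(C)=0$, this fibre contributes the factor $q^{-\chi(C)}$. By Riemann–Roch, the exponent depends only on $g$ and the ranks and degrees. Since $\mathbb H^2(C)=H^1(\operatorname{coker}(C^0\to C^1))$, the vanishing holds whenever the differential is generically surjective.

### 4.2. Flags

A *flag* is a chain $F=(F_1\supset\dots\supset F_s)$ of vector bundles, possibly zero. The inclusions are inclusions of sheaves and need not be saturated. In families they are required to be injective on each copy of the curve. The *type* of $F$ is $\gamma=(r_i,d_i)_i$, where $r_i=\operatorname{rk}F_i$ and $d_i=\deg F_i$.

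Extensions of a flag $F''$ by a flag $F'$ are again flags, and are governed by
$$\bigoplus_{i\le s}\mathcal Hom(F_i'',F_i')\longrightarrow\bigoplus_{i<s}\mathcal Hom(F''_{i+1},F'_i),\qquad (f_i)\mapsto(f_i|_{F''_{i+1}}-f_{i+1}).$$
This map is generically surjective: solve successively for $f_s,f_{s-1},\dots,f_1$, extending linear maps from subspaces. So extensions contribute a factor $q^{e}$, where $e$ depends only on $g$ and the two types. It is zero if either flag is zero.

**Lemma 1.** *The class $B_\gamma$ of flags of type $\gamma$ with $F_1\le0$ is universal.*

*Proof.* We use four auxiliary classes, all for objects of type $\gamma$:

- $B^-_\gamma$ counts flags with $F_1\le-2g$.
- $B^+_\gamma$ counts flags for which all HN slopes of $F_1$ lie in $(-2g,0]$.
- $\widetilde B^+_\gamma$ counts the latter flags together with a map $F_1\to\mathcal O$.
- $J_\gamma$ is the class of the variety of chains of ideal sheaves $\mathcal O\supset I_1\supset\dots\supset I_s$.

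The nonzero ideals in such a chain correspond to effective divisors $D_1\le D_2\le\cdots$. Taking successive differences shows that $J_\gamma$ is zero or a product of classes $[\Sigma^{(n)}]$. So $J_\gamma$ is universal, and $J_0=1$.

Given $F$ with $F_1\le 0$, let $F_1'\subset F_1$ be the part of the HN filtration with slopes $>-2g$. Put $F_i'=F_i\cap F_1'$ and $F''=F/F'$. This presents $F$ uniquely as an extension of a flag counted by $B^-$ by a flag counted by $B^+$, and every such extension occurs. Thus
$$B_\gamma=\sum_{\gamma'+\gamma''=\gamma}q^{e}\,B^+_{\gamma'}B^-_{\gamma''}.\tag{3}$$
The sum is finite, since in a nonzero term all ranks are nonnegative and all degrees are nonpositive.

Next we count the pairs $(F,\varphi\colon F_1\to\mathcal O)$ with $F_1\le0$ in two ways.

First, use the extension just constructed. Since $F_1''\le-2g$, Serre duality gives $\operatorname{Ext}^1(F_1'',\mathcal O)=0$. So the extensions to $F_1$ of any map $F'_1\to\mathcal O$ form an affine space of dimension $h(\gamma'')$, where $h(\gamma)=r_1(1-g)-d_1$.

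Second, use the kernel and image of $\varphi$. A pair $(F,\varphi)$ is the same as a chain of ideals $I_i=\varphi(F_i)$ together with an extension of $I$ by a flag, namely $(F_i\cap\ker\varphi)_i$. Moreover, $F_1\le0$ if and only if $\ker\varphi\le0$.

Comparing the two counts gives another identity of finite sums:
$$\sum_{\gamma'+\gamma''=\gamma}q^{e+h(\gamma'')}\,\widetilde B^+_{\gamma'}B^-_{\gamma''}=\sum_{\gamma'+\gamma''=\gamma}q^{e}\,B_{\gamma'}J_{\gamma''}.\tag{4}$$

We show by induction on $r_1$ that $B_\gamma$, $B^\pm_\gamma$ and $\widetilde B^+_\gamma$ are universal. The case $r_1=0$ is trivial. Let $r_1>0$, and write $\equiv$ for equality up to adding a universal class. By induction, (3) and (4) give
$$B_\gamma\equiv B^+_\gamma+B^-_\gamma,\qquad B_\gamma\equiv\widetilde B^+_\gamma+q^{h(\gamma)}B^-_\gamma.\tag{5}$$

If $d_1>-2gr_1$, then $B^-_\gamma=0$. Otherwise $B^+_\gamma=\widetilde B^+_\gamma=0$ and $h(\gamma)>0$, so (5) gives $(q^{h(\gamma)}-1)B^-_\gamma\equiv0$. In both cases $B^-_\gamma$ is universal.

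Tensoring with a line bundle of degree $-2g$ identifies every $B_\gamma$ with a class $B^-$ of the same ranks. So $B_\gamma$ is universal. By (5), so are $B_\gamma^+$ and $\widetilde B^+_\gamma$. ∎

For line bundles of degree $-n\le-2g$, identity (4) is just the Abel–Jacobi relation $[\Sigma^{(n)}]=[\operatorname{Pic}^0]\,[\mathbb P^{n-g}]$. The idea of studying bundles through bundles with a section is familiar from stable pairs [T, MR].

### 4.3. Graded Higgs bundles

A *graded Higgs bundle* is a Higgs bundle $E=\bigoplus_{j\in\mathbb Z}E^j$ with $\theta(E^j)\subset E^{j-1}\otimes K$. Its *type* $\tau$ records the ranks and degrees of the $E^j$. We give $K$ weight one, so that $\theta$ preserves weights. From now on bundles are graded, and $\operatorname{Hom}$ and $\mathcal Hom$ refer to weight-preserving maps. A graded flag is a finite collection of flags, one in each weight, so Lemma 1 also holds for graded flags.

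Extensions of $(E'',\theta'')$ by $(E',\theta')$ are governed by
$$\mathcal Hom(E'',E')\longrightarrow\mathcal Hom(E'',E'\otimes K),\qquad f\mapsto\theta'f-(f\otimes1)\theta''.\tag{6}$$

Call $(E,\theta)$ *admissible* if $\ker\theta\le0$. The next proof is a version of the Jordan-type stratification of [S, MS]. We put the slope bound on $\ker\theta$, rather than on $E$, because it is then compatible both with that stratification and with the HN filtration.

**Lemma 2.** *The class $H_\tau$ of admissible graded Higgs bundles of type $\tau$ is universal.*

*Proof.* Let $s=\operatorname{rk}E$, so that $\theta^s=0$. Put
$$N_i=\ker\theta^i,\qquad F_i=(N_i/N_{i-1})\otimes K^{1-i}.$$
The $F_i$ are vector bundles, and $\theta$ induces injections $F_{i+1}\to F_i$. We call $F$ the *flag of $E$*. Admissibility says exactly that $F_1\le0$.

In that case every weight component of every $F_i$ has degree at most $0$. Since $E$ is filtered by the $F_i\otimes K^{i-1}$, only finitely many flag types occur for a given $\tau$, and
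$$E\le 2gs,\qquad\text{so that}\qquad\deg E^j\le 2gs^2\ \text{ for all }j.\tag{7}$$
By Lemma 1, it suffices to show that, for each flag type, passing from flags to Higgs bundles multiplies the class by a power of $q$ depending only on $g$ and that type.

Given $F$, we reconstruct $E/N_{s-1},E/N_{s-2},\dots,E/N_0=E$ in turn. Suppose that $(\bar E,\bar\theta)=E/N_i$ has been chosen, with its flag identified with $(F_{i+1}\supset F_{i+2}\supset\cdots)\otimes K^i$. Put $V=F_i\otimes K^{i-1}$. The flag $F$ supplies an injection $\iota\colon\ker\bar\theta\to V\otimes K$.

The choices of $E/N_{i-1}$ are exactly the extensions of $(\bar E,\bar\theta)$ by $(V,0)$ whose Higgs field induces the map $\iota$ on $\ker\bar\theta$. Indeed, injectivity of $\iota$ forces the kernel of that Higgs field to be $V$.

Let $C$ be the complex (6) for these extensions. It has the subcomplex
$$C'=\big[\mathcal Hom(\bar E,V)\to\mathcal Hom(\bar E/\ker\bar\theta,\,V\otimes K)\big],$$
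with quotient $\mathcal Hom(\ker\bar\theta,V\otimes K)$ in degree one. The differential of $C'$ is generically surjective, because $\bar\theta$ embeds $\bar E/\ker\bar\theta$ in $\bar E\otimes K$. Hence $\mathbb H^2(C')=0$. We obtain $\mathbb H^0(C)=\mathbb H^0(C')$ and an exact sequence
$$0\to\mathbb H^1(C')\to\mathbb H^1(C)\to\operatorname{Hom}(\ker\bar\theta,V\otimes K)\to0.$$
The map to $\operatorname{Hom}$ restricts the off-diagonal part of the Higgs field to $\ker\bar\theta$. So the extensions inducing $\iota$ form a stack isomorphic to $\mathbb H^1(C')\times B\mathbb H^0(C')$. This step therefore multiplies the class by $q^{-\chi(C')}$, which depends only on $g$, $i$ and the flag type. ∎

**Lemma 3.** *For a nonzero type $\tau$ of total degree at most $0$, the class $S_\tau$ of semistable graded Higgs bundles of type $\tau$ is universal.*

*Proof.* Here slopes and HN filtrations are those of Higgs bundles. The HN filtration of a graded Higgs bundle is graded, by uniqueness. For $\tau$ of positive total degree, define $S_\tau$ to be the class of admissible objects all of whose HN slopes are positive.

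Admissibility passes to Higgs subbundles and to extensions, since $E\mapsto\ker\theta$ is left exact. A semistable object of degree at most $0$ is admissible, since every subsheaf of $\ker\theta$ is $\theta$-invariant. Thus $E$ is admissible if and only if the positive-slope part of its HN filtration is admissible.

Merge all the positive-slope steps of the HN filtration into one. The extensions that build $E$ from the resulting pieces have $\mathbb H^2=0$. Indeed, by Serre duality, the dual of $\mathbb H^2$ of (6) is a space of Higgs morphisms $E'\to E''$ shifting the weight by one. These vanish when all HN slopes of $E'$ exceed those of $E''$. Consequently
$$H_\tau=\sum q^{e(\tau_1,\dots,\tau_m)}\,S_{\tau_1}\cdots S_{\tau_m},$$
with exponents depending only on $g$ and the types. The sum runs over decompositions $\tau=\tau_1+\dots+\tau_m$ into nonzero types of strictly decreasing slope, of which only the first may have positive degree. It is finite, because every piece is admissible and so satisfies (7).

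The term with $m=1$ is $S_\tau$, and all other terms involve only smaller ranks. By Lemma 2 and induction on the rank, every $S_\tau$ is universal. ∎

### 4.4. Conclusion

Let $\mathcal L$ be a line bundle of degree one. After tensoring with a power of $\mathcal L$, we may assume $d\le0$. Since $\gcd(r,d)=1$, semistability and stability coincide. The stack of stable Higgs bundles is a $\mathbb G_m$-gerbe over $M$. This gerbe is trivial, because the determinants of cohomology of $E$ and $E\otimes\mathcal L$ have coprime weights $d+r(1-g)$ and $d+r(2-g)$.

A stable Higgs bundle over any field lies in $Y$ if and only if it admits a grading, which is then unique up to shift. This is the standard observation of Hitchin and Simpson. A grading gives isomorphisms $(E,\theta)\cong(E,\lambda\theta)$. Conversely, at a fixed point, the pairs consisting of $\lambda$ and such an isomorphism form an extension of $\mathbb G_m$ by $\operatorname{Aut}(E,\theta)=\mathbb G_m$. This group is a split torus, and the splittings of the extension are the gradings.

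Normalize the lowest weight to be $0$. By stability the weights are consecutive, so they lie in $[0,r-1]$. Forgetting the normalized grading is a representable morphism to $Y\times B\mathbb G_m$ that is an equivalence on points over every field. Hence
$$[Y]=(q-1)\sum_\tau S_\tau,$$
where $\tau$ runs over the normalized types of total rank $r$ and total degree $d$. The sum is finite by (7), and each term is universal by Lemma 3. This proves Proposition A and completes the proof of the Theorem. ∎
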